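\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weakly compact approximation in James spaces]{Weakly compact approximation in vector-valued James spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

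\begin{abstract}
Odell and Tylli asked whether the James space $J_p(E)$ has the weakly compact approximation property for every reflexive space $E$ and every $1<p<\infty$. We show that the answer is negative, already for $J_2(\ell_2)$, and we determine all the separable reflexive spaces $E$ for which it is positive. They are the spaces with the compact approximation property that admit an asymptotically uniformly smooth norm of power type strictly larger than $p$. The same conditions characterize the weakly compact approximation property of $J_p(E)^*$. In particular, for $1<q<\infty$, the weak essential norm and the De Blasi measure are uniformly equivalent for operators into $J_p(\ell_q)$ exactly when $q>p$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec: intro}

A Banach space $X$ has the \emph{weakly compact approximation property} (W.A.P.) if there is a constant $C$ such that, for every weakly compact set $D\subseteq X$ and every $\varepsilon>0$, some weakly compact operator $V:X\to X$ satisfies
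\begin{equation*}
    \norm{V}\leq C \quad\text{and}\quad \sup_{x\in D}\norm{x-Vx}\leq\varepsilon.
\end{equation*}
Astala and Tylli \cite{AT} introduced this property in order to compare two ways of measuring the failure of weak compactness of an operator $T:Z\to X$. One is the \emph{weak essential norm} $\norm{T}_w$, the distance from $T$ to the weakly compact operators. The other is the \emph{De Blasi measure}
\begin{equation*}
    \omega(T)=\inf\{\varepsilon>0: TB_Z\subseteq D+\varepsilon B_X \text{ for some weakly compact } D\subseteq X\}.
\end{equation*}
By \cite[Theorem 1]{AT}, these quantities are uniformly equivalent for operators into $X$ if and only if $X$ has the W.A.P.

Few non-reflexive spaces have this property. It fails for $c_0$, $C[0,1]$ and $L_1[0,1]$ \cite{AT}, for the James tree space \cite{OT} and for the Hardy space $H^1$ \cite{ST}. It can even fail when $X^{**}/X$ is a Hilbert space \cite{OT} or is finite-dimensional \cite{ArT}. On the positive side, Odell and Tylli proved that the James space $J$ and its dual have the W.A.P. \cite[Theorems 2.2 and 3.3]{OT}.

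For a Banach space $E$ and $1<p<\infty$, the \emph{James space} $J_p(E)$ consists of the null sequences $x=(x(j))_{j\in\N}$ in $E$ for which
\begin{equation*}
    \norm{x}=\sup_{j_1<\dots<j_{n+1}}\Big(\sum_{i=1}^n\norm{x(j_{i+1})-x(j_i)}^p\Big)^{1/p}<\infty.
\end{equation*}
If $E$ is reflexive, then $J_p(E)^{**}/J_p(E)$ is isomorphic to $E$. Odell and Tylli observed that $J_p(E)$ has the W.A.P. when $E$ is finite-dimensional, and asked whether this remains true for all reflexive $E$ \cite[Problem 2.4]{OT}. To our knowledge, the question has not been decided for any infinite-dimensional reflexive space $E$. Our main result decides it for all the separable ones. Here $p'=p/(p-1)$, and $\Sz(E,\sigma)$ is the Szlenk index; the definitions are recalled in Section \ref{sec: preliminaries}.

\begin{theorem}\label{th: main}
    Let $E$ be a separable reflexive Banach space and let $1<p<\infty$. The following are equivalent.
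    \begin{enumerate}[label=(\roman*), ref=(\roman*)]
        \item\label{it: wap} $J_p(E)$ has the W.A.P.
        \item\label{it: dual} $J_p(E)^*$ has the W.A.P.
        \item\label{it: szlenk} $E$ has the compact approximation property, $\Sz(E,\sigma)$ is finite for all $\sigma>0$, and $\sigma^{p'}\Sz(E,\sigma)\to0$ as $\sigma\to0$.
        \item\label{it: aus} $E$ has the compact approximation property and, for some $q>p$, admits an equivalent $q$-asymptotically uniformly smooth norm.
    \end{enumerate}
\end{theorem}

The inequality $q>p$ is strict, so the Hilbert space is already a counterexample for the classical exponent $p=2$.

\begin{corollary}\label{cor: classical}
    Let $1<p,q<\infty$. Then $J_p(\ell_q)$ has the W.A.P. if and only if $q>p$, and $J_p(L_q[0,1])$ has the W.A.P. if and only if $\min\{q,2\}>p$. The same holds for the duals of these spaces. In particular, $J_2(\ell_2)$ fails the W.A.P.
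\end{corollary}

In terms of measures of weak noncompactness, the theorem reads as follows.

\begin{corollary}\label{cor: measures}
    Let $E$ be separable and reflexive, let $1<p<\infty$, and let $X$ be $J_p(E)$ or $J_p(E)^*$. There is a constant $C$ such that $\norm{T}_w\leq C\omega(T)$ for all operators $T$ into $X$ if and only if $E$ satisfies condition \ref{it: aus} of Theorem \ref{th: main}. In that case, the algebra of weakly compact operators on $X$ has a bounded left approximate identity.
\end{corollary}

Neither half of condition \ref{it: aus} implies the other, see Example \ref{ex: independent}. Non-separability can be a third obstruction.

\begin{proposition}\label{prop: nonseparable}
    If $\Gamma$ is uncountable and $1<p,q<\infty$, then $J_p(\ell_q(\Gamma))$ fails the W.A.P.
\end{proposition}

Thus separability cannot be omitted from Theorem \ref{th: main}. We do not have a characterization in the non-separable case.

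\begin{question}
    Are there a non-separable reflexive space $E$ and $1<p<\infty$ such that $J_p(E)$ has the W.A.P.?
\end{question}

\section{Organization and notation}

Banach spaces are real, operators are bounded and linear, and subspaces are closed. We write $B_E$ for the closed unit ball of $E$ and $I$ for the identity operator. In Sections \ref{sec: preliminaries} and \ref{sec: proof}, we fix $1<p<\infty$ and a reflexive space $E$, and put $X=J_p(E)$. From Section \ref{subsec: asymptotic} to the end of Section \ref{sec: proof}, $E$ is also separable. Constants denoted by $K_p$ depend only on $p$ and may change from line to line.

The $p$-variation of a finite or infinite sequence $y$ in a Banach space, given by the supremum that defines the norm of $X$, is denoted by $v(y)$. For $e\in E$ and a scalar sequence $g$, we put $e\otimes g=(g(j)e)_{j\in\N}$. The indicator of $\{1,\dots,m\}$ is $\one_m$, and $\one$ is the constant sequence $1$. Note that $\norm{x(j)}\leq\norm{x}$ for $x\in X$, and that $\norm{e\otimes\one_m}=\norm{e}$.

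Section \ref{sec: preliminaries} collects what we need about James spaces and the Szlenk index. Theorem \ref{th: main} is proved in Section \ref{sec: proof}. Section \ref{sec: examples} contains the proofs of Corollaries \ref{cor: classical} and \ref{cor: measures} and of Proposition \ref{prop: nonseparable}.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Weak compactness in James spaces.}

The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lmm: basic}
    The following hold.
    \begin{enumerate}[label=(\alph*), ref=(\alph*)]
        \item\label{it: dense} For $x\in X$, the truncations $P_mx=(x(1),\dots,x(m),0,\dots)$ converge to $x$.
        \item\label{it: null} A bounded sequence in $X$ which is weakly null in each coordinate is weakly null. In particular, $(e\otimes\one_m)_{m\in\N}$ is weakly Cauchy for each $e\in E$.
        \item\label{it: criterion} An operator $V:X\to Z$ is weakly compact if and only if, for each $e\in E$, the sequence $(V(e\otimes\one_m))_{m\in\N}$ has a weakly convergent subsequence. In that case the whole sequence converges weakly.
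    \end{enumerate}
\end{lemma}
\begin{proof}
    \ref{it: dense} We have $\norm{x-P_mx}\leq\sup_{j>m}\norm{x(j)}+v((x(j))_{j>m})$. The last term tends to zero, since otherwise we could concatenate partitions to get $v(x)=\infty$.

    \ref{it: null} Let $u_1,\dots,u_n\in X$ be supported on successive intervals that partition $\N$. Consider the increments of $\sum_i u_i$ along an increasing sequence of indices. An increment inside the $i$-th interval is an increment of $u_i$, and at most two increments have exactly one endpoint in that interval. Hence $\norm{\sum_iu_i}^p\leq(1+2^p)\sum_i\norm{u_i}^p$. As $p>1$, every $\varphi\in X^*$ tends to zero along every bounded block sequence. Together with \ref{it: dense}, this gives $\norm{\varphi\circ(I-P_m)}\to0$, and \ref{it: null} follows.

    \ref{it: criterion} Necessity is clear, and the last assertion follows from \ref{it: null}. For sufficiency, let $(x_n)$ be bounded in $X$. After passing to a subsequence, $x_n(j)\to y(j)$ weakly for each $j$. Then $v(y)<\infty$, so $y(j)$ converges in norm to some $e\in E$, and $u=y-e\otimes\one$ belongs to $X$. By \ref{it: null}, $x_n-u-e\otimes\one_n\to0$ weakly. Thus $(Vx_n)$ converges weakly.
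\end{proof}

Applying the second adjoints of the coordinate maps to $w\in X^{**}$ gives coordinates $w(j)\in E$. By Goldstine's theorem, $\norm{w(j)}\leq\norm{w}$ and $v((w(j))_{j})\leq\norm{w}$. Therefore $w(\infty)=\lim_jw(j)$ exists, and $w\mapsto w(\infty)$ is a contraction from $X^{**}$ to $E$. We regard $e\otimes\one$ as an element of $X^{**}$, namely the weak$^*$ limit of $(e\otimes\one_m)_m$.

\begin{definition}
    A \emph{ramp} is a finite convex combination $g=\sum_m\alpha_m\one_m$. It \emph{starts after} $t$ if $\alpha_m=0$ for $m<t$, so that $g(j)=1$ for $j\leq t$. It \emph{ends before} $t$ if $\alpha_m=0$ for $m\geq t$, so that $g(j)=0$ for $j\geq t$. Ramps $g_1,g_2,\dots$ are \emph{successive} if for each $k$ there is $t$ such that $g_k$ ends before $t$ and $g_{k+1}$ starts after $t$. We write $\bar g=\one-g$.
\end{definition}

If $g_1,\dots,g_n$ are successive ramps, $y_1,\dots,y_n\in E$ and $y_{n+1}=0$, then
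\begin{equation}\label{eq: ramps}
    \Big\lVert\sum_{k=1}^n(y_k-y_{k+1})\otimes g_k\Big\rVert\leq v(y_1,\dots,y_n,0).
\end{equation}
Indeed, the vector on the left is a convex combination of sequences that run through the values $y_1,\dots,y_n,0$ in this order, with repetitions.

\begin{lemma}\label{lmm: mazur}
    Let $(h_m)$ be a bounded sequence of continuous functions on a compact Hausdorff space $D$ which tends to zero pointwise. For all $t\in\N$ and $\delta>0$, some convex combination of $(h_m)_{m\geq t}$ has supremum norm at most $\delta$.
\end{lemma}
\begin{proof}
    By dominated convergence, $(h_m)$ is weakly null in $C(D)$. Apply Mazur's theorem.
\end{proof}

\subsection{Asymptotic smoothness and the Szlenk index.}\label{subsec: asymptotic}

From now on $E$ is separable. Fix a dense sequence in $E^*$, and let $M_m$ be the common kernel of its first $m$ terms. For an operator $Q:E\to E$, put
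\begin{equation*}
    \lambda(Q)=\inf\{\norm{Q|_M}: M\subseteq E \text{ has finite codimension}\}.
\end{equation*}
This is a seminorm. The distance from a weakly null sequence in $B_E$ to $B_M$ tends to zero whenever $M$ has finite codimension, and any choice of $e_m\in B_{M_m}$ is weakly null. Hence
\begin{equation}\label{eq: lambda}
    \lambda(Q)=\sup\Big\{\limsup_{i}\norm{Qe_i}:(e_i)\subseteq B_E\text{ is weakly null}\Big\}.
\end{equation}
It follows that
\begin{equation}\label{eq: cover}
    QB_E \text{ is covered by finitely many balls of radius } r \text{ whenever } r>2\lambda(Q).
\end{equation}
Otherwise there would be a weakly convergent sequence $(e_i)$ in $B_E$ with $\norm{Q(e_i-e_{i+1})}\geq r$ for all $i$, contrary to \eqref{eq: lambda}.

The norm of $E$ is \emph{$q$-asymptotically uniformly smooth} ($q$-AUS), where $1<q<\infty$, if there is a constant $H_0$ such that
\begin{equation*}
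    \sup_{\norm{u}=1}\ \inf_{\dim E/M<\infty}\ \sup_{z\in B_M}\norm{u+tz}\leq1+H_0t^q\qquad(t>0).
\end{equation*}
In that case there is $H\geq2^q$ such that, for every $u\in E$ and every weakly null sequence $(z_i)$ in $2B_E$,
\begin{equation}\label{eq: aus}
    \limsup_i\norm{u+z_i}^q\leq\norm{u}^q+H.
\end{equation}
This is trivial if $\norm{u}\leq2$, and otherwise follows by taking $t=2/\norm{u}$ and raising to the power $q$.

For a weak$^*$ compact set $L\subseteq E^*$ and $\sigma>0$, let $s_\sigma L$ be the set of points of $L$ all of whose relative weak$^*$ neighbourhoods have diameter greater than $\sigma$. The \emph{Szlenk index} $\Sz(E,\sigma)$ is the least $n$ with $s_\sigma^nB_{E^*}=\emptyset$, and we call it infinite if there is no such integer. We use two known facts. The first is the inequality
\begin{equation}\label{eq: submultiplicative}
    \Sz(E,\sigma\tau)\leq\Sz(E,\sigma)\Sz(E,\tau),
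\end{equation}
for which we refer to Lancien's survey \cite{La}. The second is the following sharp form of the renorming theorem of Knaust, Odell and Schlumprecht \cite{KOS}; see \cite[Theorem 4.8]{GKL}, where it is expressed through the dual modulus.

\begin{theorem}[Godefroy, Kalton and Lancien]\label{th: GKL}
    Let $1\leq r<s<\infty$. If $\sup_{0<\sigma<1}\sigma^r\Sz(E,\sigma)<\infty$, then $E$ admits an equivalent $q$-AUS norm, where $q=s/(s-1)$.
\end{theorem}

The next lemma is the usual way of passing from the Szlenk derivation to vectors of $E$.

\begin{lemma}\label{lmm: szlenk}
    Let $L\subseteq E^*$ be weak$^*$ compact, let $U$ be a weak$^*$ neighbourhood of $f\in s_\sigma L$, and let $M\subseteq E$ have finite codimension. Then there are $f'\in L\cap U$ and $e\in B_M$ with $f'(e)>\sigma/5$.
\end{lemma}
\begin{proof}
    There are $f_i\in L$ and $u_i\in B_E$ such that $f_i\to f$ weak$^*$ and $(f_i-f)(u_i)>\sigma/2$. We may assume that $u_i\to u$ weakly. Then $z_i=(u_i-u)/2$ is weakly null in $B_E$ and $\liminf_if_i(z_i)\geq\sigma/4$. Since $\dist(z_i,B_M)\to0$, we can take $f'=f_i$ and $e$ close to $z_i$, for $i$ large.
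\end{proof}

Finally, $E$ has the \emph{compact approximation property} if the identity can be approximated by compact operators uniformly on norm compact sets. For separable reflexive spaces, the approximating operators may then be chosen to be contractions, by a result of Cho and Johnson \cite{CJ}.

\section{The proof of Theorem \ref{th: main}}\label{sec: proof}

The proof has four parts. In Section \ref{subsec: construction} we show that \ref{it: aus} implies \ref{it: wap} and \ref{it: dual}. Odell and Tylli obtain their approximants on $J$ by subtracting block averages from the identity. We follow them, but first apply a compact operator $R_k$ to the $k$-th increment of the averaged sequence. This operation is a discrete Young integral \cite{Yo}, and it is bounded because $q>p$.

The converse shows that such an integral cannot be avoided. Section \ref{subsec: matrices} provides two test matrices. In Section \ref{subsec: summation} we use the first one to extract, from a weakly compact approximant on $X$ or $X^*$, a summation method whose entries are almost compact. In Section \ref{subsec: geometry} we deduce \ref{it: szlenk} from the existence of these methods. There the second matrix gains a logarithm, which is what makes the inequality $q>p$ strict.

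\subsection{Construction of the approximants.}\label{subsec: construction}

Assume \ref{it: aus}. The W.A.P. is an isomorphic invariant, so we may suppose that the norm of $E$ is $q$-AUS with $q>p$.

\begin{lemma}\label{lmm: sequence}
    There are compact contractions $R_k:E\to E$ converging strongly to $I$, and a constant $K$, such that
    \begin{equation}\label{eq: upper}
        \Big\lVert\sum_{i=1}^N(R_{b_i}-R_{a_i})z_i\Big\rVert\leq KN^{1/q}
    \end{equation}
    whenever $a_1<b_1\leq a_2<b_2\leq\dots\leq a_N<b_N$ and $z_1,\dots,z_N\in B_E$.
\end{lemma}
\begin{proof}
    Start with compact contractions $R_k\to I$ strongly. By reflexivity, $R_k^*f\to f$ weakly for all $f\in E^*$. Since $E^*$ is separable, Mazur's theorem lets us pass to convex combinations for which also $R_k^*\to I$ strongly. Then $((R_{b_i}-R_{a_i})z_i)_i$ is weakly null whenever $a_i,b_i\to\infty$ and $z_i\in B_E$. By \eqref{eq: aus}, for every compact set $L\subseteq E$ and all sufficiently large $a$ and $b$,
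    \begin{equation}\label{eq: step}
        \norm{u+(R_b-R_a)z}^q\leq\norm{u}^q+H+1\qquad(u\in L,\ z\in B_E).
    \end{equation}
    The sums in \eqref{eq: upper} with $b_N\leq k$ form a relatively compact set, which depends only on $R_1,\dots,R_k$. We may therefore pass to a subsequence, chosen recursively, such that for each $k$ the inequality \eqref{eq: step} holds for all these sums $u$ and all $a,b>k$.

    If $b_i<a_{i+1}$ for all $i$, induction on $N$ now bounds the $q$-th power of the left side of \eqref{eq: upper} by $N(H+1)$. In general, treat the odd and the even indices $i$ separately.
\end{proof}

Put $R_0=0$. For finitely supported $y\in X$, define
\begin{equation}\label{eq: Y}
    (Yy)(j)=\sum_{k\geq j}R_k\big(y(k)-y(k+1)\big)=R_jy(j)+\sum_{k>j}(R_k-R_{k-1})y(k).
\end{equation}
We estimate $Y$ by the familiar decomposition of a sequence of finite $p$-variation into step sequences; compare \cite{BP, PX}.

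\begin{lemma}\label{lmm: young}
    The map $Y$ extends to an operator on $X$, and $Y(e\otimes\one_n)=R_ne\otimes\one_n$.
\end{lemma}
\begin{proof}
    The formula for $Y(e\otimes\one_n)$ is immediate. Since the $p$-th power of the $p$-variation is superadditive over adjacent intervals, it suffices to find $K'$ such that
    \begin{equation*}
        \Big\lVert\sum_{k=j}^{l-1}R_k\big(y(k)-y(k+1)\big)\Big\rVert\leq K'v\big(y(j),\dots,y(l)\big)\qquad(j<l).
    \end{equation*}
    After subtracting a constant and rescaling, we may assume that $y(l)=0$ and that the variation on the right is $1$. The sum on the left is then
    \begin{equation*}
        R_jy(j)+\sum_{k=j+1}^{l}(R_k-R_{k-1})y(k),
    \end{equation*}
    and the first term has norm at most $1$.

    For $i\geq1$, divide $\{j+1,\dots,l\}$ into intervals from left to right, opening a new interval as soon as $y$ differs by more than $2^{-i}$ from its value at the left endpoint of the current one. There are at most $1+2^{ip}$ intervals. Let $y_i$ be constant on each of them and agree with $y$ at its left endpoint, and let $y_0=0$. Then $\norm{y(k)-y_i(k)}\leq2^{-i}$ for all $i\geq0$ and $j<k\leq l$. Thus $y_i-y_{i-1}$ is bounded by $3\cdot2^{-i}$ and is constant on each member of a partition into at most $4\cdot2^{ip}$ intervals. The operators $R_k-R_{k-1}$ telescope on each interval, so \eqref{eq: upper} gives
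    \begin{equation*}
        \Big\lVert\sum_{k=j+1}^{l}(R_k-R_{k-1})y(k)\Big\rVert\leq\sum_{i\geq1}3\cdot2^{-i}K\big(4\cdot2^{ip}\big)^{1/q}.
    \end{equation*}
    The series converges because $p<q$.
\end{proof}

\begin{proposition}\label{prop: sufficiency}
    Condition \ref{it: aus} implies \ref{it: wap} and \ref{it: dual}.
\end{proposition}
\begin{proof}
    We first treat $X$. Let $D\subseteq X$ be weakly compact and let $\delta>0$. For fixed $k$, the functions
    \begin{equation*}
        x\mapsto\norm{R_kx(m)}+\norm{R_{k-1}x(m)}\qquad(m\in\N)
    \end{equation*}
    are weakly continuous on $D$, because $R_k$ and $R_{k-1}$ are compact. They are uniformly bounded and tend to zero pointwise. By Lemma \ref{lmm: mazur}, we can partition $\N$ into successive finite intervals $N_1,N_2,\dots$ and choose weights $\alpha_m\geq0$ with $\sum_{m\in N_k}\alpha_m=1$, so that the averages $(Gx)(k)=\sum_{m\in N_k}\alpha_mx(m)$ satisfy
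    \begin{equation}\label{eq: small}
        \norm{R_k(Gx)(k)}+\norm{R_{k-1}(Gx)(k)}\leq2^{-k}\delta\qquad(x\in D,\ k\in\N).
    \end{equation}
    Each initial segment of $Gx$ is a convex combination of subsequences of $x$, so $G:X\to X$ is a contraction. Let $\Lambda:X\to X$ be the isometry given by $(\Lambda z)(m)=z(k)$ for $m\in N_k$, and put
    \begin{equation*}
        V=I-\Lambda YG.
    \end{equation*}
    Then $\norm{V}\leq1+\norm{Y}$, a bound which does not depend on $D$ or $\delta$.

    Let $m_n=\max N_n$. We have $V(e\otimes\one_{m_n})=(e-R_ne)\otimes\one_{m_n}\to0$, so $V$ is weakly compact by Lemma \ref{lmm: basic}. If $x\in D$ and $z=YP_nGx$, then \eqref{eq: Y} and \eqref{eq: small} give $\norm{z(j)}\leq2^{1-j}\delta$, whence $\norm{z}\leq2\sum_j\norm{z(j)}\leq4\delta$. Letting $n\to\infty$, we obtain $\norm{x-Vx}\leq4\delta$. This proves \ref{it: wap}.

    Now let $D\subseteq X^*$ be weakly compact. For fixed $k$, consider the functions
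    \begin{equation*}
        \varphi\mapsto\sup_{e\in B_E}\big|\langle R_ke\otimes(\one-\one_m),\varphi\rangle\big|\qquad(m\in\N).
    \end{equation*}
    They are uniformly bounded on $D$. By compactness of $R_k$, they are weakly continuous on $D$ and tend to zero pointwise. Lemma \ref{lmm: mazur} gives successive ramps $g_k$ such that
    \begin{equation}\label{eq: small-dual}
        |\langle R_ke\otimes\bar g_k,\varphi\rangle|\leq2^{-k}\delta\norm{e}\qquad(e\in E,\ \varphi\in D,\ k\in\N).
    \end{equation}
    For finitely supported $x$, put $z=Yx$ and
    \begin{equation*}
        Tx=\sum_kR_k\big(x(k+1)-x(k)\big)\otimes\bar g_k=\sum_k\big(z(k)-z(k+1)\big)\otimes g_k-z(1)\otimes\one.
    \end{equation*}
    By \eqref{eq: ramps}, this defines an operator $T:X\to X^{**}$ with $\norm{T}\leq2\norm{Y}$. Define $W:X\to X^{**}$ by $Wx=x-Tx$. Then
    \begin{equation*}
        W(e\otimes\one_n)=e\otimes\one+e\otimes(\one_n-g_n)+(R_ne-e)\otimes\bar g_n.
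    \end{equation*}
    The second term is weakly null in $X$ and the third is norm null, so $W$ is weakly compact by Lemma \ref{lmm: basic}. Hence so is $V=W^*|_{X^*}:X^*\to X^*$, and $\norm{V}\leq1+2\norm{Y}$. For $\varphi\in D$, \eqref{eq: small-dual} gives $|(\varphi-V\varphi)(x)|=|\langle Tx,\varphi\rangle|\leq\delta\norm{x}$. This proves \ref{it: dual}.
\end{proof}

\subsection{Two test matrices.}\label{subsec: matrices}

For a scalar matrix $c=(c_{kl})_{k,l=1}^n$, we put $c_{0l}=c_{n+1,l}=0$ and $|c|=\sum_{k,l}|c_{kl}|$. We write $c_k$ for the $k$-th row, and $\var_r(c)$ for the $p$-variation of $(c_1,\dots,c_n,0)$ in $\ell_r^n$. Both of our matrices have a large diagonal and small variation. The first is built from the Faber--Schauder system, using the H\"older estimate that underlies Ciesielski's theorem \cite{Ci}.

\begin{lemma}\label{lmm: tents}
    For every $\delta>0$ there are $n\in\N$ and an $n\times n$ matrix $c$ such that
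    \begin{equation*}
        \sum_{l=1}^nc_{ll}^p=1,\qquad\var_1(c)\leq\delta,
    \end{equation*}
    and such that $0\leq c_{1l}\leq c_{2l}\leq\dots\leq c_{ll}$ and $c_{ll}>0$ for every $l$.
\end{lemma}
\begin{proof}
    Fix $N\in\N$. List the dyadic subintervals of $[0,1]$ of length $2^{-j}$, $0\leq j<N$, as $\Delta_1,\dots,\Delta_n$, so that their midpoints satisfy $r_1<\dots<r_n$. Let $\tau_l$ be the tent function supported on $\Delta_l$ with value $|\Delta_l|^{1/p}$ at $r_l$. Consider the curve $\gamma=(\tau_l)_{l\leq n}:[0,1]\to\ell_1^n$, which vanishes at $1$. Its part corresponding to the intervals of length $2^{-j}$ is bounded by $2^{-j/p}$ and has Lipschitz constant $2\cdot2^{j/p'}$. Therefore
    \begin{equation*}
        \norm{\gamma(s)-\gamma(t)}_1\leq2\sum_{j\geq0}\min\{2^{-j/p},2^{j/p'}|s-t|\}\leq K_p|s-t|^{1/p}.
    \end{equation*}
    Put $c_{kl}=N^{-1/p}\tau_l(r_k)$. Then $\sum_lc_{ll}^p=N^{-1}\sum_l|\Delta_l|=1$ and $\var_1(c)\leq K_pN^{-1/p}$. The remaining properties are clear, so it suffices to take $N$ large.
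\end{proof}

\begin{lemma}\label{lmm: log}
    For every $n\geq2$ there is an $n\times n$ matrix $c$ with entries in $[0,1]$ such that $c_{ll}=1$ for all $l$ and $\var_p(c)\leq K_pn^{1/p}/\log n$.
\end{lemma}
\begin{proof}
    Choose $N$ with $2^{N-1}\leq n<2^N$. On $\mathbb{Z}$, let $h_j(u)=\max\{1-2^{-j}|u|,0\}$ and $h=N^{-1}\sum_{j=0}^{N-1}h_j$. In $\ell_p(\mathbb{Z})$ we have $\norm{h_j}\leq2\cdot2^{j/p}$ and $\norm{h_j(\cdot+1)-h_j}\leq2\cdot2^{-j/p'}$. Thus $\norm{h}\leq K_pn^{1/p}/N$ and, for $s\in\N$,
    \begin{equation*}
        \norm{h(\cdot+s)-h}\leq\frac4N\sum_{j\geq0}\min\{2^{j/p},s2^{-j/p'}\}\leq\frac{K_ps^{1/p}}{N}.
    \end{equation*}
    The matrix $c_{kl}=h(k-l)$ therefore satisfies $\var_p(c)^p\leq2n(K_p/N)^p$.
\end{proof}

\subsection{Summation operators.}\label{subsec: summation}

\begin{definition}\label{def: summation}
    Let $\eta>0$. An operator $S:X\to E$ is an \emph{$\eta$-summation operator} if there are successive ramps $g_1,g_2,\dots$ such that the operators $Q_ke=S(e\otimes g_k)$ converge to an operator $Q$ in the weak operator topology, and
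    \begin{equation*}
        \lambda(I-Q)\leq\eta\quad\text{and}\quad\lambda(Q_k)\leq\eta\quad\text{for all }k.
    \end{equation*}
\end{definition}

\begin{proposition}\label{prop: primal}
    Suppose that $X$ has the W.A.P. with constant $C\geq1$. Then for every $\eta>0$ there is an $\eta$-summation operator of norm at most $1+C$.
\end{proposition}
\begin{proof}
    Take $n$ and $c$ from Lemma \ref{lmm: tents} with $\delta=\eta/(2C)$, and fix $0<\varepsilon<\eta/(8n|c|)$. Note that $\varepsilon<\eta$. The set
    \begin{equation*}
        \{e\otimes\one_m:m\in\N,\ e\in B_{M_m}\}
    \end{equation*}
    is relatively weakly compact. Indeed, a sequence in it with $m$ bounded has a weakly convergent subsequence, while a sequence with $m\to\infty$ is weakly null by Lemma \ref{lmm: basic}. Hence there is a weakly compact operator $V$ on $X$ with $\norm{V}\leq C$ and
    \begin{equation}\label{eq: early}
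        \norm{V(e\otimes g)-e\otimes g}\leq\varepsilon\quad\text{if } e\in B_{M_s} \text{ and the ramp } g \text{ ends before } s.
    \end{equation}
    Let $Ae\in X$ be the weak limit of $V(e\otimes\one_m)$ as $m\to\infty$, and put $A_je=(Ae)(j)$. The operators $A_j$ tend to zero strongly.

    We claim that $\lambda(A_j)\leq\eta$ for some $j$. Given this, $Sx=(x-Vx)(j)$ is as required: for the ramps $\one_{j+k}$ we have $\lambda(Q_k)\leq\varepsilon$ by \eqref{eq: early}, and $Q=I-A_j$.

    Suppose that $\lambda(A_j)>\eta$ for all $j$. For $k=1,\dots,n$ we make the following choices, in the order listed.
    \begin{enumerate}[label=(\arabic*)]
        \item Choose $s_k$ such that $g_1,\dots,g_{k-1}$ end before $s_k$.
        \item Choose $e_k\in B_{M_{s_k}}$ and $f_k\in B_{E^*}$ such that $f_k(A_{s_k}e_k)>\eta$ and $f_i((A_{s_i}-A_{t_i})e_k)=0$ for all $i<k$.
        \item Choose $t_k>s_k$ such that $\norm{A_je_k}\leq\varepsilon$ for all $j\geq t_k$.
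        \item By Mazur's theorem, choose a ramp $g_k$ starting after $t_k$ such that $\norm{V(e_l\otimes g_k)-Ae_l}\leq\varepsilon$ for all $l\leq k$.
    \end{enumerate}
    Thus $s_1<t_1<s_2<\dots<t_n$. Put
    \begin{equation*}
        y_k=\sum_lc_{kl}e_l,\qquad x=\sum_{k=1}^n(y_k-y_{k+1})\otimes g_k.
    \end{equation*}
    By \eqref{eq: ramps}, $\norm{x}\leq\var_1(c)\leq\delta$. Using (4) for $k\geq l$ and \eqref{eq: early} for $k<l$, we see that $Vx$ is within $2\varepsilon|c|$ of
    \begin{equation*}
        \sum_lc_{ll}Ae_l+\sum_{k<l}(c_{kl}-c_{k+1,l})\,e_l\otimes g_k.
    \end{equation*}
    Each ramp $g_k$ takes the same value at $s_i$ and at $t_i$, so the second sum does too. As for the first sum, $f_i((A_{s_i}-A_{t_i})e_l)$ vanishes for $l>i$, has modulus at most $2\varepsilon$ for $l<i$, and is at least $\eta-\varepsilon$ for $l=i$. Hence
    \begin{equation*}
        \norm{(Vx)(s_i)-(Vx)(t_i)}\geq\eta c_{ii}-4\varepsilon|c|\qquad(1\leq i\leq n).
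    \end{equation*}
    Taking the $\ell_p$-norm over $i$ gives $\eta/2=C\delta\geq\norm{Vx}\geq\eta-4\varepsilon n|c|>\eta/2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop: dual}
    Suppose that $X^*$ has the W.A.P. with constant $C$. Then for every $\eta>0$ there is a $2\eta$-summation operator of norm at most $2(1+C)$.
\end{proposition}
\begin{proof}
    Take $n$ and $c$ from Lemma \ref{lmm: tents} with $\delta=\eta/(4+4C)$, and fix $0<\varepsilon<\eta/(24n|c|)$. Let $(F_m)$ be an increasing sequence of finite-dimensional subspaces with dense union in $E$. Consider the functionals
    \begin{equation*}
        x\mapsto f(x(m))\qquad(m\in\N,\ f\in B_{E^*}\cap F_m^\perp).
    \end{equation*}
    They form a relatively weakly compact subset of $X^*$. Indeed, along a sequence with $m\to\infty$ the functionals $f$ are weak$^*$ null, while $w(m)\to w(\infty)$ in norm for each $w\in X^{**}$. Choose a weakly compact operator $V$ on $X^*$ with $\norm{V}\leq C$ which is within $\varepsilon$ of the identity on this set, and let $T=I-V^*:X^{**}\to X^{**}$. Then
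    \begin{equation*}
        \dist((Tw)(m),F_m)\leq\varepsilon\norm{w}\qquad(w\in X^{**},\ m\in\N).
    \end{equation*}
    If a weakly null sequence stays within distance $r$ of a finite-dimensional subspace, then the upper limit of its norms is at most $2r$. As $\norm{e\otimes\bar g}\leq2\norm{e}$, \eqref{eq: lambda} shows that
    \begin{equation}\label{eq: coordinates}
        \lambda\big(e\mapsto T(e\otimes\bar g)(m)\big)\leq4\varepsilon\quad\text{for every ramp } g \text{ and every } m\in\N.
    \end{equation}
    Moreover, $V^*$ is weak$^*$-to-weak continuous, so
    \begin{equation}\label{eq: late}
        V^*(e\otimes\bar g_k)\to0\text{ weakly, for all } e\in E \text{ and all successive ramps } g_1,g_2,\dots.
    \end{equation}
    For a ramp $g$, define $U_g:E\to E$ by $U_ge=T(e\otimes\bar g)(\infty)$.

    We claim that for every $t$ there is a ramp $g$ starting after $t$ with $\lambda(U_g)\leq\eta$. Given this, choose successive ramps $g_0,g_1,\dots$ with $\lambda(U_{g_k})\leq\eta$, and put
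    \begin{equation*}
        Sx=T\big(x(1)\otimes g_0-x\big)(\infty).
    \end{equation*}
    Then $Q_k=U_{g_k}-U_{g_0}$, and \eqref{eq: late} gives $Q=I-U_{g_0}$. So $S$ is as required.

    Suppose that $\lambda(U_g)>\eta$ for all ramps $g$ starting after $t_0$. Let $g_0=\one_{t_0}$. For $l=1,\dots,n$ we proceed as follows.
    \begin{enumerate}[label=(\arabic*)]
        \item Choose $s_l$ such that $g_0,\dots,g_{l-1}$ end before $s_l$. By the monotonicity in Lemma \ref{lmm: tents},
        \begin{equation*}
            h_l=c_{ll}^{-1}\sum_{k=0}^{l-1}(c_{k+1,l}-c_{kl})g_k
        \end{equation*}
        is a ramp, and it starts after $t_0$.
        \item Using $\lambda(U_{h_l})>\eta$ and \eqref{eq: coordinates}, choose $e_l\in B_E$ such that $u_l=T(e_l\otimes\bar h_l)$ satisfies $\norm{u_l(\infty)}>\eta$ and $\norm{u_l(j)}\leq5\varepsilon$ for all $j\leq s_l$.
        \item Choose $t_l>s_l$ such that $\norm{u_l(j)-u_l(\infty)}\leq\varepsilon$ for all $j\geq t_l$.
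        \item By \eqref{eq: late} and Mazur's theorem, choose a ramp $g_l$ starting after $t_l$ such that $\norm{V^*(e_i\otimes\bar g_l)}\leq\varepsilon$ for all $i\leq l$.
    \end{enumerate}
    Put $y_k=\sum_lc_{kl}e_l$, so that $y_0=y_{n+1}=0$, and let
    \begin{equation*}
        x=\sum_{k=0}^n(y_k-y_{k+1})\otimes g_k=\sum_{k=0}^n(y_{k+1}-y_k)\otimes\bar g_k.
    \end{equation*}
    By \eqref{eq: ramps}, $\norm{x}\leq v(0,y_1,\dots,y_n,0)\leq2\delta$. By (1) and (4), $Tx$ is within $2\varepsilon|c|$ of
    \begin{equation*}
        \sum_lc_{ll}u_l+\sum_{k\geq l}(c_{k+1,l}-c_{kl})\,e_l\otimes\bar g_k.
    \end{equation*}
    The second sum takes the same value at $s_i$ and at $t_i$. The norm of $u_l(s_i)-u_l(t_i)$ is at most $2\varepsilon$ for $l<i$, at most $10\varepsilon$ for $l>i$, and at least $\eta-6\varepsilon$ for $l=i$. Hence
    \begin{equation*}
        \norm{(Tx)(s_i)-(Tx)(t_i)}\geq\eta c_{ii}-12\varepsilon|c|\qquad(1\leq i\leq n).
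    \end{equation*}
    It follows that $\eta/2=2\delta(1+C)\geq\norm{Tx}\geq\eta-12\varepsilon n|c|>\eta/2$, a contradiction.
\end{proof}

\subsection{The geometry of $E$.}\label{subsec: geometry}

\begin{proposition}\label{prop: geometry}
    Suppose that there is a constant $K$ such that, for every $\eta>0$, some $\eta$-summation operator has norm at most $K$. Then \ref{it: szlenk} holds.
\end{proposition}
\begin{proof}
    We begin with the compact approximation property. Put $K_1=2K+1$. In the notation of Definition \ref{def: summation}, the operators $Q_k+I-Q$ have norm at most $K_1$, satisfy $\lambda(Q_k+I-Q)\leq2\eta$, and converge to $I$ in the weak operator topology. Taking $\eta$ small, passing to convex combinations and using \eqref{eq: cover}, we obtain the following.
    \begin{itemize}
        \item[$(*)$] For every finite $F\subseteq E$ and every $r>0$, there is an operator $R$ on $E$ such that $\norm{R}\leq K_1$, $\norm{Re-e}\leq r$ for $e\in F$, and $RB_E$ is covered by finitely many balls of radius $r$.
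    \end{itemize}
    Fix a finite set $F\subseteq B_E$ and $0<\delta<1$, and let $r_k=2^{-k}\delta/(K_1+2)$. Let $T_1$ be given by $(*)$ for $F$ and $r_1$. Suppose that $\norm{T_k}\leq K_1+1$ and that $T_kB_E\subseteq F_k+r_kB_E$ with $F_k$ finite. Let $R$ be given by $(*)$ for $F_k$ and $r_{k+1}/(K_1+1)$, and put $T_{k+1}=RT_k$. Then $T_{k+1}B_E$ is covered by finitely many balls of radius $r_{k+1}$, and
    \begin{equation*}
        \norm{T_{k+1}-T_k}\leq r_{k+1}+(K_1+1)r_k\leq2^{-k}\delta.
    \end{equation*}
    In particular $\norm{T_{k+1}}\leq K_1+\delta$, so the recursion continues. The norm limit $T$ of $(T_k)$ is compact, $\norm{T}\leq K_1+1$, and $\norm{Te-e}\leq2\delta$ for $e\in F$. Since the bound on $\norm{T}$ is uniform, $E$ has the compact approximation property.

    We turn to the Szlenk index. Suppose that $n\geq2$ and $s_\sigma^nB_{E^*}\neq\emptyset$. Take $\eta=1/(6n^2)$, and let $S$, $(g_k)$ and $Q$ be as in Definition \ref{def: summation}, with $\norm{S}\leq K$. Starting from $f_0\in s_\sigma^nB_{E^*}$, we choose $e_k\in B_E$, $f_k\in s_\sigma^{n-k}B_{E^*}$ and successive ramps $h_k$ in the convex hull of $(g_i)$, for $k=1,\dots,n$.

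    At step $k$, take a subspace $M$ of finite codimension on which $I-Q$ and the operators $e\mapsto S(e\otimes h_i)$, $i<k$, have norm at most $2\eta$. Apply Lemma \ref{lmm: szlenk} to $f_{k-1}$, the subspace $M$ and the neighbourhood $\{f:f(e_l)>\sigma/5\text{ for all }l<k\}$. This gives $e_k\in B_M$ and $f_k$ such that $f_k(e_l)>\sigma/5$ for all $l\leq k$. Then use Mazur's theorem to choose $h_k$ with $\norm{S(e_l\otimes h_k)-Qe_l}\leq\eta$ for all $l\leq k$.

    Evaluating at $f_n$, we get
    \begin{equation}\label{eq: lower}
        \norm{e_1+\dots+e_n}>n\sigma/5.
    \end{equation}
    By construction, $S(e_l\otimes h_k)$ is within $3\eta$ of $e_l$ if $k\geq l$, and within $3\eta$ of $0$ if $k<l$. Given any $n\times n$ matrix $c$, put $y_k=\sum_lc_{kl}e_l$ and apply $S$ to $\sum_{k=1}^n(y_k-y_{k+1})\otimes h_k$. In view of \eqref{eq: ramps}, this gives
    \begin{equation}\label{eq: diagonal}
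        \Big\lVert\sum_{l=1}^nc_{ll}e_l\Big\rVert\leq Kv(y_1,\dots,y_n,0)+6\eta|c|.
    \end{equation}
    We use \eqref{eq: diagonal} twice. For the diagonal matrix with entries $a=(a_l)$, it yields
    \begin{equation*}
        \Big\lVert\sum_{l=1}^na_le_l\Big\rVert\leq2K\norm{a}_p+6\eta\norm{a}_1\leq K_1\norm{a}_p.
    \end{equation*}
    Consequently $v(y_1,\dots,y_n,0)\leq K_1\var_p(c)$ for every matrix $c$. For the matrix of Lemma \ref{lmm: log}, \eqref{eq: lower} and \eqref{eq: diagonal} now give
    \begin{equation*}
        \frac{n\sigma}5\leq\frac{KK_1K_p\,n^{1/p}}{\log n}+1.
    \end{equation*}
    So there is $K_2$, depending only on $K$ and $p$, such that
    \begin{equation*}
        \sigma^{p'}n\leq K_2(\log n)^{-p'}\quad\text{whenever }2\leq n<\Sz(E,\sigma).
    \end{equation*}
    In particular, $\Sz(E,\sigma)$ is finite. As $\sigma\to0$, it either stays bounded or tends to infinity, and in both cases $\sigma^{p'}\Sz(E,\sigma)\to0$.
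\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
    By Proposition \ref{prop: sufficiency}, \ref{it: aus} implies both \ref{it: wap} and \ref{it: dual}. By Propositions \ref{prop: primal}, \ref{prop: dual} and \ref{prop: geometry}, each of these implies \ref{it: szlenk}.

    Assume \ref{it: szlenk}. There is $0<\sigma_0<1$ with $\Sz(E,\sigma_0)<\sigma_0^{-p'}$, and hence there is $1\leq r<p'$ with $\Sz(E,\sigma_0)\leq\sigma_0^{-r}$. By \eqref{eq: submultiplicative} and monotonicity, $\Sz(E,\sigma)\leq\sigma_0^{-r}\sigma^{-r}$ for $0<\sigma<1$. Theorem \ref{th: GKL}, applied with $r<s<p'$, gives \ref{it: aus}.
\end{proof}

\section{James spaces over classical Banach spaces}\label{sec: examples}

\begin{proof}[Proof of Corollary \ref{cor: classical}]
    The spaces $\ell_q$ and $L_q[0,1]$ have bases. The norm of $\ell_q$ is $q$-AUS. The norm of $L_q[0,1]$ is uniformly smooth of power type $\min\{q,2\}$, and hence is $\min\{q,2\}$-AUS. This gives the positive assertions.

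    Conversely, suppose that a space with an $r$-AUS norm contains an isomorphic copy of $\ell_s$, where $1<s<\infty$. Iterating \eqref{eq: aus} along the unit vector basis of this copy, we find sums of $n$ distinct basis vectors of norm $O(n^{1/r})$. Hence $r\leq s$. Since $L_q[0,1]$ contains both $\ell_q$ and $\ell_2$, the negative assertions follow from Theorem \ref{th: main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: measures}]
    The equivalence is Theorem \ref{th: main} combined with \cite[Theorem 1]{AT}, which was stated in Section \ref{sec: intro}. By \cite[Proposition 2.5]{OT}, the weakly compact operators on any space with the W.A.P. have a bounded left approximate identity.
\end{proof}

\begin{example}\label{ex: independent}
    The space $\ell_p$ has the compact approximation property but no equivalent $q$-AUS norm with $q>p$. In the other direction, let $q>\max\{p,2\}$. Then $\ell_q$ has a subspace $E$ without the compact approximation property, see \cite[Section 2.d]{LT} and \cite{Sz}. The norm of $E$ is $q$-AUS, yet $J_p(E)$ fails the W.A.P.
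\end{example}

\begin{proof}[Proof of Proposition \ref{prop: nonseparable}]
    Let $E=\ell_q(\Gamma)$, with unit vectors $e_\gamma$ and coordinate functionals $e_\gamma^*$. Lemma \ref{lmm: basic} does not require separability, and it shows as before that
    \begin{equation*}
        D=\{e\otimes\one_m:m\in\N,\ e\in B_E,\ \norm{e}_\infty\leq1/m\}
    \end{equation*}
    is relatively weakly compact. Suppose that $V$ is a weakly compact operator on $J_p(E)$ with $\norm{x-Vx}\leq1/2$ for $x\in D$. For $j\leq m$, put $Q_{jm}e=((I-V)(e\otimes\one_m))(j)$. Since $V(e\otimes\one_m)$ converges weakly to a null sequence,
    \begin{equation*}
        \lim_{j\to\infty}\lim_{m\to\infty}e_\gamma^*(Q_{jm}e_\gamma)=1\qquad(\gamma\in\Gamma).
    \end{equation*}
    As $\Gamma$ is uncountable, there is one pair $j\leq m$ such that $e_\gamma^*(Q_{jm}e_\gamma)>1/2$ for infinitely many $\gamma$. Take distinct such indices $\gamma_1,\dots,\gamma_N$, with $N\geq m^q$. For signs $\theta_1,\dots,\theta_N$, let
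    \begin{equation*}
        e=N^{-1/q}\sum_{i=1}^N\theta_ie_{\gamma_i},\qquad f=N^{-1+1/q}\sum_{i=1}^N\theta_ie_{\gamma_i}^*.
    \end{equation*}
    Then $e\otimes\one_m\in D$ and $\norm{f}=1$, so $f(Q_{jm}e)\leq1/2$. However, the average of $f(Q_{jm}e)$ over all choices of signs is $N^{-1}\sum_ie_{\gamma_i}^*(Q_{jm}e_{\gamma_i})>1/2$, a contradiction.
\end{proof}

\end{document}
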